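\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Stab}{\operatorname{Stab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\begin{document}

\title[Redundant Sylow $p$-subgroups and fixed points]{Redundant Sylow $p$-subgroups \\ and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When can the $p$-elements of a finite group be covered without using all of its Sylow $p$-subgroups? We give short proofs of the main theorems of Mar\'oti, Mart\'{\i}nez and Moret\'o on this question. Most of them come from looking at fixed points in a permutation action of degree prime to $p$.
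\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $p$ be a prime. By Sylow's theorems, the members of $\Syl_p(G)$ cover the $p$-elements of $G$. If one of them can be omitted from this covering, then $G$ is said to have a \emph{redundant} Sylow $p$-subgroup. This happens precisely when no element of $G$ lies in exactly one Sylow $p$-subgroup. Elements that do are called \emph{picky}, and they are the subject of recent conjectures of Moret\'o and Rizo on character values (see \cite{mal, mor}).

Mar\'oti, Mart\'{\i}nez and Moret\'o \cite{mmm} proved five main theorems on redundant Sylow subgroups. We reprove all five, keeping their lettering.

Extending examples of Schmidt \cite{sch}, they first showed that every non-cyclic $p$-group of exponent $p$ is a redundant Sylow subgroup of some solvable group. Their proof uses theorems of Turull and Thompson. Sambale \cite[Theorem 1]{sam} then found an elementary proof, which also removes the hypothesis on the exponent. We obtain the result in the following form.

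\begin{thmA}
Let $P$ be a finite $p$-group, let $q\neq p$ be a prime, and let $G$ be the regular wreath product $C_q\wr P$. Then $G$ is solvable, $P\in\Syl_p(G)$, and every subgroup of $P$ has the form $P\cap Q$ with $Q\in\Syl_p(G)$. In particular, if $P$ is not cyclic, then $G$ has a redundant Sylow $p$-subgroup.
\end{thmA}

Our proof is a simplification of Sambale's, and the regular module and the vector that we use are taken from his. He passes to the quotient $\overline N$ of the regular module by its fixed line. He then needs that $C_{\overline N}(P)=1$ (a coprime action statement), that $P$ is therefore self-normalizing, and that the vector survives in the quotient. His proof is already short, so the saving is small in absolute terms, but the quotient and all three of these steps disappear. What remains is the fact that $gH=H$ only for $g\in H$. The assertion about intersections may well be folklore.

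The saving is larger for symmetric and alternating groups. We write $s(n)$ for the sum of the binary digits of $n$.

\begin{thmB}
Let $n\geq 6$, and let $2^r$ be the largest power of $2$ dividing $n$. Then $S_n$ has no redundant Sylow $p$-subgroup for any prime $p$. The group $A_n$ has one if and only if $p=2$ and one of the following holds:
\begin{itemize}
\item $n$ is odd and $s(n)$ is even;
\item $n$ is even, $s(n)$ is odd and $r$ is even.
\end{itemize}
\end{thmB}

The assertion on $S_n$ goes back to Ho and V\"olklein \cite{hv}. The assertion on $A_n$ rests on the next result.

\begin{thmC}
A $2$-element $x\in S_n$ is picky if and only if
\begin{equation}\tag{$*$}\label{star}
\text{$x$ fixes at most two points, and its nontrivial cycles have distinct lengths.}
\end{equation}
\end{thmC}

In \cite{mmm}, Theorem C is proved by a case analysis of nested block systems, based on Findlay's description \cite{fin} of the Sylow subgroups of $S_n$. The passage to $A_n$ uses results of Carter--Fong and Kondrat'ev on Sylow normalizers. The later classification of the picky elements of $S_n$ for all primes \cite{mar} quotes Theorem C from \cite{mmm}. We need none of these results. We observe that \eqref{star} holds exactly when $x$ fixes a unique matching, and that \eqref{star} is inherited by the permutation that $x$ induces on this matching. The matching formed by the transpositions in a Sylow $2$-subgroup is a familiar object; see \cite{dgg} for its use in the study of Sylow intersections.

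The last two results concern linear groups.

\begin{thmD}
The groups $\SL(2,q)$ and $\PSL(2,q)$ have a redundant Sylow $p$-subgroup if and only if $p=2$ and none of $q-1$, $q$, $q+1$ is a power of $2$.
\end{thmD}

\begin{thmE}
If $p$ is an odd prime and $q$ is a prime power such that $q-1$ is divisible by $p$ but not by $p^2$, then $\GL(p,q)$ has a redundant Sylow $p$-subgroup.
\end{thmE}

Our proof of Theorem D replaces the character table, the Sylow normalizers and the computer checks of \cite{mmm} by an argument with two reflections. For Theorem E we follow the plan of \cite{mmm} and shorten its steps. Much more general results on picky elements in groups of Lie type are due to Malle \cite{mal}.

Section 2 contains two easy criteria. We prove Theorem A in Section 3, which can be read on its own, and Theorems B and C in Section 4. Sections 5 and 6 are devoted to Theorems E and D, respectively.

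\section{General criteria}

The first criterion is \cite[Lemma 2.1]{mmm}. We include its proof.

\begin{lem}\label{picky}
A finite group has a redundant Sylow $p$-subgroup if and only if it has no picky $p$-element.
\end{lem}

\begin{proof}
A Sylow $p$-subgroup can be omitted from the covering if and only if it contains no picky element. By conjugacy, if one of them contains a picky element, then they all do.
\end{proof}

\begin{lem}\label{two}
Suppose that $G$ acts transitively on a set of size prime to $p$, and that each Sylow $p$-subgroup of $G$ fixes only one point. Then a $p$-element that fixes two points is not picky.
\end{lem}

\begin{proof}
Each of the two stabilizers has index prime to $p$, so it contains a Sylow $p$-subgroup of $G$ that contains the given element. These two Sylow subgroups fix different points, so they are different.
\end{proof}

\section{Solvable groups}

\begin{proof}[Proof of Theorem A]
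Write $G=N\rtimes P$, where $N$ is the additive group of functions $P\to\Z/q\Z$ and $(gf)(y)=f(g^{-1}y)$. Clearly $G$ is solvable and $P\in\Syl_p(G)$. The group $G$ acts transitively on $N$ by the maps $f\mapsto gf+b$, with $g\in P$ and $b\in N$. The stabilizer of $0$ is $P$, so every point stabilizer is a Sylow $p$-subgroup.

For $H\leq P$, an element $g\in P$ sends the characteristic function $1_H$ to $1_{gH}$. Hence
$$P\cap\Stab_G(1_H)=H.$$
If $P$ is not cyclic, then taking $H=\langle x\rangle$ puts any given $x\in P$ in a Sylow $p$-subgroup other than $P$. Thus $P$ can be omitted from the covering.
\end{proof}

\section{Symmetric and alternating groups}

Put $m=\lfloor n/2\rfloor$. By a \emph{matching} we mean a set of $m$ disjoint pairs in $\{1,\ldots,n\}$. The group $S_n$ is transitive on the matchings. Their number $n!/(2^m m!)$ is the product of the odd integers up to $n$, so it is odd. The stabilizer $W_M$ of a matching $M$ has a normal $2$-subgroup $B_M$, generated by the transpositions $(a\;a')$ with $\{a,a'\}\in M$, and $W_M/B_M=\Sym(M)\cong S_m$.

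\begin{lem}\label{sylow}
Every $P\in\Syl_2(S_n)$ fixes exactly one matching $M$, and $B_M\leq P$. If $n\geq6$, then $M$ is also the only matching fixed by $P\cap A_n$.
\end{lem}

\begin{proof}
The number of matchings is odd, so $P$ fixes some matching $M$. Then $P\in\Syl_2(W_M)$, whence $B_M\leq P$.

Let $M'\neq M$ be a matching and choose $\{a,b\}\in M'\setminus M$. Since $M$ misses at most one point, we may assume that $\{a,a'\}\in M$ for some $a'$, and then $a'\neq b$. A permutation that moves $a$ and fixes $b$ cannot fix $M'$, and $(a\;a')\in P$ is such a permutation. If $n\geq6$, then some $\{c,c'\}\in M$ contains neither $a$ nor $b$, and we can use $(a\;a')(c\;c')\in P\cap A_n$ instead.
\end{proof}

\begin{lem}\label{match}
A $2$-element $x\in S_n$ fixes exactly one matching $M$ if and only if it satisfies \eqref{star}. In this case, the permutation induced by $x$ on $M$ also satisfies \eqref{star}.
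\end{lem}

\begin{proof}
Call $\{a_i,a_{i+\ell}\}$ an \emph{opposite pair} of the cycle $(a_1\,\ldots\,a_{2\ell})$. We get a matching fixed by $x$ by taking the opposite pairs of all nontrivial cycles of $x$ and pairing off its fixed points arbitrarily, leaving at most one over. If $x$ has at least three fixed points, this can be done in more than one way. If $x$ has two nontrivial cycles $(a_1\,\ldots\,a_k)$ and $(b_1\,\ldots\,b_k)$, we get a second matching on replacing their opposite pairs by the pairs $\{a_i,b_i\}$.

Now assume \eqref{star}, and let $x$ fix a matching $M$. A point missed by $M$ is fixed by $x$. If $\{a,b\}\in M$, then $a$ and $b$ are fixed by the same powers of $x$. By \eqref{star}, they are either both fixed by $x$ or in the same cycle. In the second case, a power of $x$ that sends $a$ to $b$ must send $b$ to $a$, so $\{a,b\}$ is an opposite pair. Thus $M$ consists of all the opposite pairs, together with the pair of fixed points if there are two. In particular, $M$ is unique.

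A cycle of $x$ of length $2\ell$ induces a cycle of length $\ell$ on $M$. So the nontrivial cycles on $M$ have distinct lengths. There are at most two fixed points on $M$: one from a $2$-cycle of $x$ and one from a pair of fixed points of $x$.
\end{proof}

\begin{proof}[Proof of Theorem C]
If \eqref{star} fails, then $x$ fixes two matchings, so it is not picky by Lemmas \ref{sylow} and \ref{two}. For the converse we use induction on $n$, the case $n=1$ being trivial. Assume \eqref{star}, let $M$ be the only matching fixed by $x$, and let $x\in P\in\Syl_2(S_n)$. By Lemma \ref{sylow}, $B_M\leq P\leq W_M$. So $P/B_M$ is a Sylow $2$-subgroup of $\Sym(M)$ containing the image of $x$. This image satisfies \eqref{star}, so by induction it determines $P/B_M$. Hence $x$ determines $P$.
\end{proof}

For odd primes we need just one picky element. We use the same one as \cite{mmm}, but argue with the center of a Sylow subgroup in place of block systems.

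\begin{lem}\label{padic}
Let $n=\sum a_ip^i$ with $0\leq a_i<p$. If $x\in S_n$ has $a_i$ cycles of length $p^i$ for every $i$, then $x$ is a picky $p$-element.
\end{lem}

\begin{proof}
Let $x\in P\in\Syl_p(S_n)$. We show by induction on $n$ that $x$ determines $P$. We may assume that $n>1$.

Suppose that $x$ is an $n$-cycle. Then $1<Z(P)\leq C_{S_n}(x)=\langle x\rangle$, so $z=x^{n/p}$ is central in $P$. Hence $P$ is a Sylow $p$-subgroup of $C_{S_n}(z)\cong C_p\wr S_{n/p}$, and it contains the base group $B$. The image of $x$ in $S_{n/p}$ is a full cycle, so it determines $P/B$ by induction.

Suppose that $x$ is not an $n$-cycle. An orbit of $P$ is a union of orbits of $x$, so it has size $\sum b_ip^i$, where $b_i\leq a_i<p$ counts those of length $p^i$. This size is a power of $p$, so by the uniqueness of base $p$ expansions the orbit is a single orbit of $x$. Thus $P$ is a Sylow $p$-subgroup of $\prod_\Delta\Sym(\Delta)$, where $\Delta$ runs over the orbits of $x$. It is therefore the product of its projections, and $x$ determines each of these by induction.
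\end{proof}

\begin{proof}[Proof of Theorem B]
Lemmas \ref{padic} and \ref{picky} settle $S_n$. They also settle $A_n$ for odd $p$, since $A_n$ and $S_n$ then have the same Sylow $p$-subgroups.

Let $p=2$. The map $P\mapsto P\cap A_n$ from $\Syl_2(S_n)$ to $\Syl_2(A_n)$ is onto. It is also injective, because by Lemma \ref{sylow} the group $P\cap A_n$ determines $M$, and $P=(P\cap A_n)B_M$. So a $2$-element of $A_n$ is picky in $A_n$ if and only if it is picky in $S_n$. By Theorem C and Lemma \ref{picky}, $A_n$ has a redundant Sylow $2$-subgroup if and only if every $2$-element of $S_n$ that satisfies \eqref{star} is odd.

There is one cycle type of such elements for each $f\in\{0,1,2\}$ with $f\equiv n\pmod 2$. It has $f$ fixed points, its other cycle lengths are the terms of the binary expansion of $n-f$, and its sign is $(-1)^{s(n-f)}$. For odd $n$, the condition is that $s(n-1)=s(n)-1$ be odd. For even $n$, it is that $s(n)$ and $s(n-2)=s(n)+r-2$ both be odd. These are the conditions in the statement.
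\end{proof}

\section{General linear groups}

Let $p$ and $q$ be as in Theorem E, and put $G=\GL(p,q)$. A \emph{frame} is a set of $p$ lines that span $\F_q^p$. The group $G$ is transitive on the frames, and a stabilizer is the group of monomial matrices, of order $(q-1)^p\,p!$. Since $p$ is odd, the $p$-part of $q^i-1$ is $p$ for $1\leq i<p$ and $p^2$ for $i=p$. So $G$ and the monomial group both have order with $p$-part $p^{p+1}$, and the number of frames is prime to $p$.

\begin{lem}\label{frame}
Every $P\in\Syl_p(G)$ fixes exactly one frame.
\end{lem}

\begin{proof}
The group $P$ fixes some frame, which we may take to be the coordinate frame. Then $P$ contains the group $D$ of diagonal matrices of order dividing $p$, as $D$ is a normal $p$-subgroup of the monomial group. Let $F$ be any frame fixed by $P$, and let $d\in D$ have exactly one diagonal entry different from $1$. If $d$ permuted the lines of $F$ cyclically, its fixed space would have dimension at most $1$, whereas it has dimension $p-1\geq2$. So $d$ fixes every line of $F$. Such elements $d$ generate $D$, and the only $D$-invariant lines are the coordinate lines. Hence $F$ is the coordinate frame.
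\end{proof}

\begin{proof}[Proof of Theorem E]
By Lemmas \ref{picky}, \ref{two} and \ref{frame}, it suffices to show that every $p$-element $x$ fixes two frames. It fixes at least one, and permutes its lines either trivially or cyclically. In the first case $x^p=1$, and in the second $x^p$ is scalar. So $x^p=a\cdot 1$ with $a\in\F_q$ and $a^p=1$. Consequently, whenever $v,xv,\ldots,x^{p-1}v$ is a basis, the lines through these vectors form a frame $F_v$ that $x$ permutes cyclically.

If $a\neq1$, then $a$ is not a $p$th power in $\F_q$, so $t^p-a$ is irreducible. Then $F_v$ is defined for every $v\neq0$. Thus every line belongs to a frame fixed by $x$, and there is more than one such frame.

If $a=1$, then $x$ has a basis of eigenvectors $v_1,\ldots,v_p$, which gives one frame. If two of them, say $v_1$ and $v_2$, have the same eigenvalue, we get another frame on replacing $v_1$ by $v_1+v_2$. Otherwise $F_v$ is defined for $v=v_1+\cdots+v_p$, by the Vandermonde determinant, and is a second frame.
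\end{proof}

\section{The groups $\SL(2,q)$ and $\PSL(2,q)$}

Let $Z$ be the center of $\SL(2,q)$. A Sylow $p$-subgroup $P$ of $\SL(2,q)$ is the set of $p$-elements of $PZ$. So $P\mapsto PZ/Z$ is a bijection onto $\Syl_p(\PSL(2,q))$, and a $p$-element $x$ is picky if and only if $xZ$ is. Hence it suffices to consider $G=\PSL(2,q)$, of order $q(q^2-1)/e$ with $e=\gcd(2,q-1)$. We use the following standard facts \cite[II.8.2--II.8.5]{hup}.
\begin{itemize}
\item[a)] If $p$ divides $q$, then distinct Sylow $p$-subgroups of $G$ intersect trivially.
\item[b)] For $\epsilon=\pm1$, there is a cyclic subgroup $U_\epsilon$ of order $(q+\epsilon)/e$. Every element of order prime to $q$ is conjugate into one of these two subgroups.
\item[c)] If $1\neq u\in U_\epsilon$, then $N_G(\langle u\rangle)$ is dihedral of order $2|U_\epsilon|$.
\end{itemize}

\begin{proof}[Proof of Theorem D]
By Lemma \ref{picky}, we have to decide when $G$ has a picky $p$-element. If $p$ divides $q$, then it has one by a). If $p$ is odd and does not divide $q$, then some $U_\epsilon$ contains a Sylow $p$-subgroup, which is therefore cyclic with a picky generator. So let $p=2$ and let $q$ be odd.

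Suppose that $q+\epsilon=2^k$, where we choose $\epsilon=1$ if $q=3$, so that $k\geq2$. The Sylow $2$-subgroups of $G$ have order $2^k$. Any one of them that contains $U_\epsilon$ contains it with index $2$, and so equals $N_G(U_\epsilon)$ by c). Thus a generator of $U_\epsilon$ is picky.

Suppose that neither $q-1$ nor $q+1$ is a power of $2$, and let $x$ be a $2$-element. By b), we may assume that $x\in U_\epsilon$. The dihedral group $N_G(U_\epsilon)$ is not a $2$-group, so it contains two reflections $t$ and $t'$ whose product has odd order greater than $1$. Both normalize $\langle x\rangle$, so $\langle x,t\rangle$ and $\langle x,t'\rangle$ are $2$-groups. No Sylow $2$-subgroup contains both of them, so $x$ is not picky.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dgg}
P. Diaconis, E. Giannelli, R. M. Guralnick, S. Law, G. Navarro, B. Sambale, H. Spink, On the number and sizes of double cosets of Sylow subgroups of the symmetric group, arXiv:2504.01149.

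\bibitem{fin}
W. Findlay, The Sylow subgroups of the symmetric group. \emph{Trans. Amer. Math. Soc.} \textbf{5} (1904), 263--278.

\bibitem{hv}
C. Y. Ho, H. V\"olklein, A criterion for an element to belong to a given Sylow $p$-subgroup. I. \emph{J. Algebra} \textbf{132} (1990), 113--122.

\bibitem{hup}
B. Huppert, \textit{Endliche Gruppen I}. Springer, Berlin, 1967.

\bibitem{mal}
G. Malle, Picky elements, subnormalisers, and character correspondences, arXiv:2503.10425.

\bibitem{mmm}
A. Mar\'oti, J. Mart\'{\i}nez, A. Moret\'o, Covering the set of $p$-elements in finite groups by Sylow $p$-subgroups, arXiv:2506.20029.

\bibitem{mar}
J. Mart\'{\i}nez Madrid, The Picky and Subnormalizer Conjectures for symmetric groups, arXiv:2508.05180.

\bibitem{mor}
A. Moret\'o, Alperin's Main Problem of Block Theory, arXiv:2605.11988.

\bibitem{sam}
B. Sambale, On redundant Sylow subgroups, arXiv:2311.06931.

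\bibitem{sch}
J. Schmidt, answer to a question of M. Korhonen, \url{https://math.stackexchange.com/questions/299682}.

\end{thebibliography}

\end{document}
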